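\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}

\title[Circles and Pseudocircles with Many Triangles]{Intersecting Arrangements of Circles\\ and Pseudocircles with Many Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of triangular faces in simple arrangements of $n$ pairwise crossing circles and pseudocircles. If no two triangles share a side, this number is at most $2n(n-1)/3$. Felsner and Scheucher proved that shared sides add only $O(n)$ triangles. However, no infinite family above $2n(n-1)/3$ was known, and it was open whether the excess is bounded.

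We show that it is not. Carrying the doubling of line arrangements over to circles, we construct for every $n=2^t\ge4$ an arrangement of $n$ circles with exactly $2n(n-1)/3+(n-4)/6$ triangles. A variant without digons has two triangles fewer. For pseudocircles the excess is at least $n/12$ whenever $128$ divides $n$.

We also prove that an arrangement of $n\ge4$ pseudocircles has at most $2n(n-1)/3+n/3$ triangles. Thus the error term of Felsner and Scheucher has the right order, and its best possible coefficient lies between $1/6$ and $1/3$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}

The study of faces in arrangements of pseudocircles goes back to Gr\"unbaum~\cite{gr72}. In this paper an \emph{arrangement of $n$ pseudocircles} is a family of $n$ simple closed curves in the plane such that any two meet in exactly two points and cross there, and no three have a common point. It has $n(n-1)$ vertices and $2n(n-1)$ edges. Its faces, including the unbounded one, are called \emph{digons}, \emph{triangles} and so on, according to the number of their sides. We write $p_3(\cA)$ for the number of triangles of an arrangement $\cA$.

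How large can $p_3$ be? Call an edge \emph{unused} if it is a side of no triangle and \emph{double} if it is a side of two, and let $u$ and $d$ be the numbers of such edges. Then
\begin{equation}\label{eq:balance}
3p_3+u-d=2n(n-1).
\end{equation}
Without double edges, this gives
\begin{equation}\label{eq:naive}
p_3\le\frac{2n(n-1)}3 .
\end{equation}

The bound \eqref{eq:naive} holds for the arrangements obtained by gluing two copies of a simple projective arrangement of $n\ge4$ pseudolines. They attain it for infinitely many $n$~\cite{fs21}, because suitable pseudoline arrangements can be \emph{doubled}: one adds about as many pseudolines as there already are without creating unused edges. The doubling is due to Harborth~\cite{ha85} and Roudneff~\cite{ro86}. Versions for straight lines were given by Forge and Ram\'irez Alfons\'in~\cite{fr98} and by Bartholdi, Blanc and Loisel~\cite{bbl}.

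General arrangements of pseudocircles may have double edges. We measure their effect by the \emph{excess}
\begin{equation}\label{eq:excess}
e(\cA)=p_3(\cA)-\frac{2n(n-1)}3=\frac{d-u}3 .
\end{equation}
Felsner and Scheucher~\cite{fs21} proved that $e(\cA)\le O(n)$. They also found by computer that the maximum of $p_3$ for $n=4,5,6,7,8$ is $8,13,20,29,38$. The largest excess in this list is $1$, at $n=7$. Felsner, Roch and Scheucher~\cite[Section~1.3]{frs24} later posed the problem of determining the maximum of $p_3$ and noted that they knew no infinite family of arrangements like this example. In particular, it remained open whether the term $O(n)$ can be replaced by a constant.

A similar phenomenon occurs for lines in the affine plane, where double edges require multiple points. Parpalak and Utkin~\cite{pu26} recently showed that doubling is compatible with double edges. Starting from eight lines with two triple points, they obtained an infinite series that exceeds Blanc's bound for simple arrangements~\cite{bl11} by one triangle. The idea of combining the two mechanisms is the starting point of the present work.

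\subsection{Overview of results}

We construct a doubling step for circles that are all tangent to the unit circle from the inside. In~\cite{pu26} the double edges come from the starting arrangement, so the gain stays constant. Here the step itself creates double edges, two for every old circle. The result is a series of arrangements of $n=4,8,16,32,\ldots$ circles with $p_3=8,38,162,666,\ldots$ triangles and with excess
\[
e=\frac{n-4}6
\]
(Theorem~\ref{thm:series}). Hence the excess is unbounded, even for true circles. The same is true if digons are forbidden.

Section~\ref{sec:augment} combines the doubling with the addition of single pseudocircles. If $2^k$ divides $n$ and $k\ge2$, this gives excess at least $(1-64/2^k)\,n/6$ (Theorem~\ref{thm:multiples}).

Section~\ref{sec:upper} proves that $e(\cA)\le n/3$ for every arrangement of $n\ge4$ pseudocircles (Theorem~\ref{thm:upper}). The proof uses the sharp bound on digons due to Ackerman, Dam\'asdi, Keszegh, Pinchasi and Raffay~\cite{adkpr}.

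We do not determine the exact maximum of $p_3$. Section~\ref{sec:discussion} describes what remains open.

\section{An infinite series of arrangements of $2^t$ circles}\label{sec:series}

The series starts from two circles. Each step adds as many circles as are already present, all of them in a thin annulus along the unit circle.

An arrangement is \emph{grounded} if its unbounded face has exactly one side on each pseudocircle. A bounded face is \emph{inner} if it has no side in common with the unbounded face. For a grounded arrangement $\cA$ of $m$ pseudocircles, let $q(\cA)$ be the number of inner triangles, and define the \emph{waste}
\begin{equation}\label{eq:waste}
w(\cA)=2m^2-3m-3q(\cA).
\end{equation}

\begin{theorem}\label{thm:series}
For every $t\ge2$ there is an arrangement $\cC_t$ of $n=2^t$ circles with
\begin{equation}\label{eq:series}
p_3(\cC_t)=\frac{2n(n-1)}3+\frac{n-4}6 .
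\end{equation}
For every $t\ge3$ there is an arrangement $\cD_t$ of $n=2^t$ circles with no digons and with $p_3(\cD_t)=p_3(\cC_t)-2$.
\end{theorem}

\subsection{The starting arrangements}

We use polar coordinates $(r,\theta)$. For $0<c<1/2$, let $\Gamma(\varphi,c)$ be the circle of radius $1-c$ centered at the point $(c,\varphi)$. It surrounds the origin and touches the unit circle at the point $(1,\varphi)$. Its equation is $r=\rho_c(\theta-\varphi)$, where
\begin{equation}\label{eq:rho}
\rho_c(\psi)=c\cos\psi+\sqrt{(1-c)^2-c^2\sin^2\psi}\ \le\ 1-c(1-\cos\psi).
\end{equation}
The function $\rho_c$ is even. It decreases strictly from $1$ to $1-2c$ on $[0,\pi]$, since on this circle $\cos\psi=\bigl(r^2-1+2c\bigr)/(2cr)$ is an increasing function of $r$.

For even $m$, define the \emph{ring}
\[
\cR(m,c,\varphi)=\{\Gamma(\varphi+2\pi j/m,\,c):0\le j<m\}.
\]

\begin{lemma}\label{lem:ring}
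The ring $\cR(m,c,\varphi)$ is an arrangement contained in the annulus $1-2c\le r\le1$. Its vertices lie on the rays $\theta=\varphi+k\pi/m$, $k\in\mathbb Z$. Number the circles along such a ray from the outside in. The pairs that cross on the ray are
\begin{align*}
&(1,2),(3,4),\ldots,(m-1,m)&&\text{for odd }k,\\
&(2,3),(4,5),\ldots,(m-2,m-1)&&\text{for even }k.
\end{align*}
\end{lemma}

\begin{proof}
Along any ray, the circles are ordered by the angular distance from the ray to their points of tangency. Two circles meet on the ray exactly when their distances are equal. This happens on two opposite rays of the stated form, and no three distances are equal. In units of $\pi/m$, the distances are $1,1,3,3,\ldots,m-1,m-1$ for odd $k$ and $0,2,2,\ldots,m-2,m-2,m$ for even $k$.
\end{proof}

Set
\begin{equation}\label{eq:eps}
\varepsilon_s=2^{-s^2-1}\qquad(s\ge1).
\end{equation}
The starting arrangements are $\cC_1=\cR(2,\varepsilon_1,0)$ and $\cD_2=\cR(4,\varepsilon_2,0)$.

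\begin{lemma}\label{lem:seed}
Both starting arrangements are grounded, $w(\cC_1)=2$ and $w(\cD_2)=8$. The arrangement $\cD_2$ has no digons.
\end{lemma}

\begin{proof}
The unbounded face of a ring is bounded by one arc of each circle, namely the arc around its point of tangency. All faces of $\cC_1$ are digons, so $q(\cC_1)=0$. By Lemma~\ref{lem:ring}, the bounded faces of $\cD_2$ are, from the outside in, four triangles that are not inner, four quadrilaterals, four inner triangles and a central quadrilateral. Hence $q(\cD_2)=4$.
\end{proof}

\subsection{The doubling step}

We state the step for pseudocircles, since it is used again in Section~\ref{sec:augment}. Let $m$ be even, let $\cA=\{A_0,\ldots,A_{m-1}\}$ be grounded, and let $0<\varepsilon<1/3$. The added circles are
\begin{equation}\label{eq:new}
M_j=\Gamma\bigl((2j+1)\pi/m,\,\varepsilon\bigr),\qquad 0\le j<m .
\end{equation}
They form the ring $\cR(m,\varepsilon,\pi/m)$ and lie in the annulus $N=\{1-3\varepsilon\le r\le1\}$. We require the following of $\cA$.
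\begin{enumerate}[label=\textup{(D\arabic*)}]
\item Each $A_i$ lies in the closed unit disk and meets the unit circle only at the point $(1,2\pi i/m)$.
\item The set $A_i\cap N$ consists of two arcs, the \emph{branches} of $A_i$, which run from this point to the inner boundary of $N$. Apart from their common endpoint, one lies in the sector $(2i-1)\pi/m<\theta<2i\pi/m$ and the other in the sector $2i\pi/m<\theta<(2i+1)\pi/m$.
\item Each branch meets each $M_j$ in exactly one point and crosses it there.
\end{enumerate}

\begin{lemma}[doubling step]\label{lem:doubling}
Under \textup{(D1)--(D3)}, the family $\cB=\cA\cup\{M_0,\ldots,M_{m-1}\}$ is a grounded arrangement of $n=2m$ pseudocircles, and
\begin{equation}\label{eq:step}
q(\cB)=q(\cA)+2m^2-m,\qquad p_3(\cB)=q(\cB)+m .
\end{equation}
Every digon of $\cB$ is a digon of $\cA$. Consequently,
\begin{equation}\label{eq:step-excess}
w(\cB)=w(\cA),\qquad e(\cB)=\frac n6-\frac{w(\cA)}3 .
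\end{equation}
\end{lemma}

\begin{proof}
By (D3), each new circle crosses each old pseudocircle exactly twice. By (D2), the annulus $N$ contains no vertex of $\cA$. The vertices of the ring lie on the rays $\theta=k\pi/m$ and have $r<1$, so no branch passes through them. Hence $\cB$ is an arrangement.

\emph{Step 1. The panels.}
The branches cut $N$ into $2m$ \emph{panels} $S_0,\ldots,S_{2m-1}$, where $S_k$ meets the ray $\theta=k\pi/m$. By (D1), the arc $A_i\cap N$ is part of the side that the unbounded face of $\cA$ has on $A_i$. So these sides occur in the cyclic order $A_0,\ldots,A_{m-1}$. Let $v_i$ be the common vertex of the sides on $A_i$ and $A_{i+1}$.

The odd panels lie in the unbounded face of $\cA$. The even panel $S_{2i}$ lies in the bounded face on the other side of $A_i$. Therefore the faces of $\cA$ that miss $N$ are exactly its inner faces. They remain inner faces of $\cB$.

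Each new circle traverses each panel in a single arc, from one branch to the other. Number these $m$ arcs from the outside in, and call the space between the $g$th and the $(g+1)$st arc the \emph{gap} $g$, for $1\le g\le m-1$. Within $S_k$ the arcs cross only on the ray $\theta=k\pi/m$. By Lemma~\ref{lem:ring} with $\varphi=\pi/m$, an even panel has one crossing in each of the gaps $1,3,\ldots,m-1$. An odd panel has one crossing in each of the gaps $2,4,\ldots,m-2$. There are no other crossings in the panels.

\emph{Step 2. The faces of $\cB$ that meet $N$.} These are of five kinds.
\begin{enumerate}[label=(\alph*)]
\item A gap with a crossing consists of two triangles, each with one side on a branch. A gap without a crossing is a single face with at least four sides. This gives $m$ triangles in every even panel and $m-2$ in every odd panel.
\item In $S_{2i+1}$ the last arc has no crossing. Together with the edges of $A_i$ and $A_{i+1}$ that lead from its ends to $v_i$, it bounds a triangle.
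\item In $S_{2i}$ the last two arcs cross. The face behind them has two sides on these arcs, two on $A_i$ and at least one more.
\item In $S_{2i}$ the first two arcs cross. Together with the edge of $A_i$ through the point $(1,2\pi i/m)$, they bound a triangle, which we call the \emph{tip} of $A_i$.
\item In $S_{2i+1}$ the first arc has no crossing and lies on $M_i$. These $m$ arcs and the $m$ edges in (d) are the sides of the unbounded face of $\cB$.
\end{enumerate}

\emph{Step 3. The count.}
By (e), the arrangement $\cB$ is grounded. Its bounded faces that are not inner are the $m$ tips and the first gaps of the odd panels, and the latter are not triangles. The new inner triangles are those in (a) and (b). Their number is
\[
m\cdot m+m(m-2)+m=2m^2-m .
\]
The unbounded face has $2m\ge4$ sides, and the list contains no digon. This proves \eqref{eq:step} and the claim on digons.

Substituting \eqref{eq:step} into \eqref{eq:waste} gives $w(\cB)=w(\cA)$. Then
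\[
p_3(\cB)=\frac{2n^2-3n-w(\cA)}3+\frac n2=\frac{2n(n-1)}3+\frac n6-\frac{w(\cA)}3 .\qedhere
\]
\end{proof}

The tips are the source of the excess. Each of them shares two sides with the triangles in the first gap of its panel, while only every second side of the unbounded face is unused.

\subsection{Proof of Theorem~\ref{thm:series}}

For $m=2^s$, define
\[
\cC_{s+1}=\cC_s\cup\cR(m,\varepsilon_{s+1},\pi/m)\quad(s\ge1),\qquad
\cD_{s+1}=\cD_s\cup\cR(m,\varepsilon_{s+1},\pi/m)\quad(s\ge2).
\]
By induction, each of $\cC_s$ and $\cD_s$ consists of $m$ circles $A_i=\Gamma(2\pi i/m,c_i)$ with $\varepsilon_s\le c_i\le1/4$. We check (D1)--(D3) for $\varepsilon=\varepsilon_{s+1}=\varepsilon_s/(2m^2)$.

Condition (D1) holds by the definition of $\Gamma$. For (D2), take a point of $A_i\cap N$ at angular distance $\psi\in[0,\pi]$ from the point of tangency. By \eqref{eq:rho}, we have $c_i(1-\cos\psi)\le3\varepsilon$. Since $1-\cos x\ge2x^2/\pi^2$ on $[0,\pi]$,
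\[
1-\cos\psi\le\frac{3}{2m^2}<\frac2{m^2}\le1-\cos\frac\pi m .
\]
Hence $\psi<\pi/m$, and (D2) follows from the monotonicity of $\rho_{c_i}$.

Finally, each branch starts outside $M_j$ and ends inside it. So it meets $M_j$ at least once. Two distinct circles have at most two common points, and they cross if they have two. This gives (D3).

Thus Lemma~\ref{lem:doubling} applies at every step. By Lemma~\ref{lem:seed} and \eqref{eq:step-excess},
\[
e(\cC_t)=\frac n6-\frac23\quad(t\ge2),\qquad e(\cD_t)=\frac n6-\frac83\quad(t\ge3),
\]
and $\cD_t$ has no digons because $\cD_2$ has none. \qed

\section{Augmenting grounded arrangements}\label{sec:augment}

We now pass to pseudocircles and to values of $n$ that are not powers of two. The doubling preserves the waste, so it is enough to find starting arrangements of every even size whose waste is linear.

\begin{theorem}\label{thm:multiples}
Let $k\ge2$, and let $n$ be a positive multiple of $2^k$. Then there is an arrangement $\cA$ of $n$ pseudocircles with
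\[
e(\cA)\ge\Bigl(1-\frac{64}{2^k}\Bigr)\frac n6 .
\]
In particular, the excess can be at least $n/12$ for every multiple of $128$.
\end{theorem}

\subsection{Doubling and adding one pseudocircle}

\begin{lemma}\label{lem:position}
Every grounded arrangement of an even number $m$ of pseudocircles is isomorphic to one that satisfies \textup{(D1)--(D3)} with $\varepsilon=1/10$.
\end{lemma}

\begin{proof}
The complement of the unbounded face is a closed topological disk. By the Schoenflies theorem, a homeomorphism of the plane maps it onto the disk $r\le1/2$ and sends the $m$ vertices on its boundary to the points $(1/2,(2i+1)\pi/m)$. Label the pseudocircles so that $A_i$ passes through $(1/2,2\pi i/m)$.

Replace the arc of $A_i$ between the angles $2\pi i/m\pm\pi/(2m)$ on this boundary by the two straight segments that join its ends to $(1,2\pi i/m)$. The segments run through the unbounded face and lie in the sectors required by (D2). So the arrangement keeps its combinatorial type and satisfies (D1) and (D2). Each branch is a straight segment from the outside of $M_j$ to the inside, which gives (D3).
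\end{proof}

The next operation is an analog of the outermost line that is used to augment line arrangements~\cite{bbl,bl11,pu26}.

\begin{lemma}\label{lem:augment}
For every grounded arrangement $\cA$ of $m$ pseudocircles there is a grounded arrangement $\cA'$ of $m+1$ pseudocircles with $w(\cA')\le w(\cA)+4m-1$.
\end{lemma}

\begin{proof}
Let $F$ be the unbounded face of $\cA$, with vertices $v_0,\ldots,v_{m-1}$. Draw a closed curve $Z$ that follows the boundary of $F$ closely, through the adjacent bounded faces. Near each $v_i$ with $i\ne0$, let $Z$ cross the two edges at $v_i$ that are not sides of $F$. Near $v_0$, let it instead cross the two sides of $F$ and cut off the corner of $F$.

Near each vertex of $F$, the curve $Z$ crosses both pseudocircles through that vertex once. Every pseudocircle contains two vertices of $F$. Hence $\cA'=\cA\cup\{Z\}$ is an arrangement, and it is grounded.

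The curve $Z$ enters an inner triangle of $\cA$ only to cut off a corner at some $v_i$. Such a corner is an inner triangle of $\cA'$. Therefore $q(\cA')\ge q(\cA)$, and the claim follows from \eqref{eq:waste}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:multiples}}

We first show by induction that for every even $m\ge2$ there is a grounded arrangement of $m$ pseudocircles with waste at most $16m$, and with waste at most $8m$ if $4$ divides $m$.

For $m=2$ take $\cC_1$. If $4$ divides $m$, double the arrangement of $m/2$ pseudocircles, using Lemmas~\ref{lem:position} and~\ref{lem:doubling}. If $m\ge6$ and $m\equiv2\pmod4$, apply Lemma~\ref{lem:augment} twice to the arrangement of $m-2$ pseudocircles. The waste is then at most
\[
8(m-2)+(4m-9)+(4m-5)<16m .
\]

Now take the even number $m=n/2^{k-1}$ and double the corresponding arrangement $k-1$ times. By \eqref{eq:step-excess}, the result has excess at least $n/6-16m/3=(1-64/2^k)\,n/6$. \qed

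\section{Clusters of triangles and an upper bound}\label{sec:upper}

In this section $\cA$ is an arbitrary arrangement of $n\ge4$ pseudocircles. We regard it as drawn on the sphere.

\begin{theorem}\label{thm:upper}
Every arrangement of $n\ge4$ pseudocircles satisfies
\begin{equation}\label{eq:upper}
p_3\le\frac{2n(n-1)}3+\frac n3 .
\end{equation}
\end{theorem}

Following Felsner and Scheucher~\cite{fs21}, we bound the number of vertices with three triangles by relating them to digons. We use the following result, which was conjectured by Gr\"unbaum and sharpens the linear bound of Agarwal et al.~\cite{anppss}.

\begin{theorem}[{\cite[Theorem~1]{adkpr}}]\label{thm:digons}
Every simple arrangement of $n>2$ pairwise crossing pseudocircles has at most $2n-2$ digons.
\end{theorem}

\subsection{Heavy vertices and clusters}

The four faces at a vertex $v$ are its \emph{sectors}. Let $k(v)$ be the number of triangular sectors. Since $\sum_vk(v)=3p_3$,
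\begin{equation}\label{eq:charges}
3e(\cA)=\sum_v\bigl(k(v)-2\bigr).
\end{equation}
We call $v$ \emph{heavy} if $k(v)\ge3$ and \emph{light} if $k(v)\le1$.

The sides of a triangle lie on three different pseudocircles, which form its \emph{support}. Two triangles with a common side have the same support: it consists of the pseudocircle carrying that side and the two that cross it at the endpoints. Hence all triangles at a heavy vertex have the same support. The set of all triangles with this support is called a \emph{cluster}.

\begin{lemma}\label{lem:clusters}
Let $\{A,B,C\}$ be the support of a cluster. Each of the three pseudocircles meets the other two alternately, so the subarrangement $\{A,B,C\}$ has eight triangular faces, adjacent like the vertices of the cube $\{0,1\}^3$. In this cube the cluster is one of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item a \emph{fan}, that is, three vertices of a square;
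\item a \emph{path} with four vertices whose edges have three different directions;
\item a \emph{star}, that is, a vertex together with its three neighbors.
\end{enumerate}
These clusters account for one, two and three heavy vertices, respectively. Every heavy vertex has $k(v)=3$.
\end{lemma}

\begin{proof}
Let $v\in B\cap C$ be a heavy vertex of the cluster. The sides opposite to $v$ in three triangles at $v$ are consecutive edges of $A$. Their four endpoints lie alternately on $B$ and $C$. So $A$ cuts each of the four digons of $\{B,C\}$ into two triangles, and the subarrangement is isomorphic to three great circles in general position. We label its faces by the sides of $A,B,C$ on which they lie.

Call such a face \emph{empty} if no other pseudocircle enters it. The cluster consists exactly of the empty faces. Since $n\ge4$, there is a fourth pseudocircle. It traces a closed walk in the cube that uses each of the three directions twice, and so it visits at least four faces. Hence at most four faces are empty.

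If three are empty, they form a fan. If four are empty, the other four are joined by a tree with edges in three different directions. This tree is a path or a star, and its complement in the cube is of the same kind.

The vertices of the subarrangement correspond to the squares of the cube. The numbers of squares that contain three faces of a fan, a path and a star are $1$, $2$ and $3$. In no case does a square contain four.
\end{proof}

\subsection{Paths}

Consider a cluster that is a path. Name the members of its support $A,C,B$, with the coordinates of the cube in this order, so that the nonempty faces are $000,100,110,111$. The cluster then consists of
\[
T_1=010,\qquad T_2=011,\qquad T_3=001,\qquad T_4=101 .
\]
Every other pseudocircle meets the support in the cyclic order
\begin{equation}\label{eq:order}
A,\ C,\ B,\ B,\ C,\ A .
\end{equation}
We call $C$ the \emph{middle} of the path. The union $T_2\cup T_3$ is a digon of $\{A,B\}$ crossed only by $C$.

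Part (b) of the next lemma is an alternation argument of the kind used in~\cite{bl11}.

\begin{lemma}\label{lem:middle}
Let $C$ be the middle of a path with support $\{A,B,C\}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If two triangles share a side that is not on $C$, and their support contains $C$, then their support is $\{A,B,C\}$. In particular, $C$ belongs to the support of no other cluster.
\item Some vertex on $C$ is light.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let the support be $\{C,D,G\}$, with the common side on $G$. The union of the two triangles is bounded by an arc of $C$ and an arc of $D$. Each of these arcs joins the two points of $C\cap D$ and has exactly one vertex in its interior, a crossing with $G$.

If $D\notin\{A,B\}$, then by \eqref{eq:order} each arc of $D$ between these two points has at least two interior vertices, a contradiction. If $D=A$, then each arc of $C$ between them crosses $B$, so $G=B$. The case $D=B$ is symmetric.

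At a heavy vertex there are double edges on both pseudocircles through it. So for each member of the support of a cluster, the cluster has a double edge not on that member. This gives the second claim.

(b) Suppose that no vertex on $C$ is light. In the subarrangement, $C$ has four edges. Three consecutive ones are edges of $\cA$: they separate $T_1$ from $000$, $T_2$ from $T_3$, and $T_4$ from $111$. The fourth separates $100$ from $110$. It consists of $2n-5$ edges $f_1,\ldots,f_{2n-5}$ of $\cA$, which we number starting from the end at $T_1$.

At this end the sectors are $T_1$ and parts of $000$, $110$ and $100$. The sectors in $000$ and $110$ share a side with $T_1$. They are not triangles, since otherwise they would belong to the cluster. As the vertex is not light, the sector in $100$ is a triangle. So $f_1$ is a side of exactly one triangle, which lies on the side $0$ of $C$. The same argument at $T_4$ shows that $f_{2n-5}$ is a side of exactly one triangle, which lies in $110$ and hence on the side $1$ of $C$.

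The common vertex of $f_i$ and $f_{i+1}$ lies on a pseudocircle outside $\{A,B,C\}$. By (a) it is not heavy, so it has exactly two triangular sectors. By induction, each $f_i$ is a side of exactly one triangle. The triangles on $f_i$ and $f_{i+1}$ lie on different sides of $C$, since otherwise they would share a side and contradict (a). But $2n-5$ is odd, so the triangles on $f_1$ and $f_{2n-5}$ lie on the same side of $C$. This is a contradiction.
\end{proof}

\subsection{Stars}

For a star with support $\{A,B,C\}$, choose the labels so that the cluster consists of $111,110,101,011$. The faces $P_A=100$, $P_B=010$ and $P_C=001$ of the subarrangement are its \emph{petals}. The petal $P_X$ has a \emph{long side} on $X$, which contains all crossings of $X$ with pseudocircles outside the support. Its two \emph{short sides} are sides of triangles of the cluster. Every pseudocircle outside the support passes from $000$ into each petal and straight back to $000$.

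\begin{lemma}\label{lem:star}
At most one cluster is a star.
\end{lemma}

\begin{proof}
Suppose that there are two stars, with petals $P_X$ and $Q_Y$. Their supports share at most one pseudocircle. Indeed, a pseudocircle outside the first support $\{A,B,C\}$ meets $A$ and $B$ in the order $A,A,B,B$, whereas in a support the crossings alternate. Thus the two clusters have no common vertex and are disjoint. Round off the corners of the petals slightly, so that the three petals of each star become disjoint closed disks.

Let $X$ range over the pseudocircles that belong only to the first support, and $Y$ over those that belong only to the second. The boundaries of $P_X$ and $Q_Y$ meet exactly in the two crossings of $X$ and $Y$. So $P_X\cap Q_Y$ is a lens, bounded by one arc of each boundary. Removing these disjoint lenses from $P_X$ leaves a disk $P'_X$, and in the same way $Q_Y$ leaves a disk $Q'_Y$.

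Choose a point in each of these disks. Join the points of $P'_X$ and $Q'_Y$ by an arc that runs through $P'_X$, the lens $P_X\cap Q_Y$ and $Q'_Y$. The disks and the lenses have disjoint interiors, so the arcs can be drawn without crossings. If the supports are disjoint, this is a plane drawing of $K_{3,3}$, which is impossible.

Now let the supports be $\{A,B,C\}$ and $\{A,B',C'\}$, so that we have drawn $K_{2,2}$. The petals $P_B$ and $P_C$ lie on the same side of $A$, and so do $Q_{B'}$ and $Q_{C'}$. Since $P_B$ and $Q_{B'}$ overlap, all four lie on one side. The union of the first cluster is connected, misses the boundaries of $Q_{B'}$ and $Q_{C'}$, and contains a triangle on the other side of $A$. It therefore lies outside these two petals. Hence the short sides of $P_B$ and $P_C$ lie on the boundaries of $P'_B$ and $P'_C$.

Join the points of $P'_B$ and $P'_C$ through the triangle $011$. Join each of them, across its short side on $A$, to a fifth point on the other side of $A$. Do the same for the second star, with the same fifth point. The result is a plane drawing of $K_5$, again a contradiction.
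\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Let $c_1,c_2,c_3$ be the numbers of fans, paths and stars. By Lemma~\ref{lem:clusters}, the heavy vertices contribute $c_1+2c_2+3c_3$ to \eqref{eq:charges}. By Lemma~\ref{lem:middle}, the $c_2$ middles are distinct and each of them contains a light vertex. A vertex lies on two pseudocircles, so there are at least $c_2/2$ light vertices. Hence
\begin{equation}\label{eq:e-clusters}
3e(\cA)\le c_1+\tfrac32c_2+3c_3 .
\end{equation}

We next turn the clusters into digons. In a fan or a star, let $T$ be the triangle that shares a side with all the others. Each vertex of $T$ has two adjacent sectors in the cluster. Every sector at that vertex is one of these two or shares a side with one of them, so all triangles at the vertex belong to the cluster. Thus $T$ is disjoint from the triangles of all other clusters.

\emph{Flip} $T$, that is, push one of its sides across the opposite vertex. This changes the arrangement only near $T$, and the result is again an arrangement. Each face that shares a side with $T$ loses that side. So a fan yields two digons and a star yields three. Perform all these flips, and then delete the middles of all paths. Each path yields the digon $T_2\cup T_3$. By Lemma~\ref{lem:middle}(a), the deletion removes no pseudocircle that bounds any of these digons.

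At least three pseudocircles remain. This is clear if $c_2=0$. Otherwise take a path with middle $C$ and support $\{A,B,C\}$, and a fourth pseudocircle $D$. Both $A$ and $B$ remain. If $D$ is deleted, then it is the middle of a path, and the other two members of that support remain. They are not $A$ and $B$, because by \eqref{eq:order} the pseudocircle $D$ does not meet $A$ and $B$ alternately.

Theorem~\ref{thm:digons} now gives $2c_1+c_2+3c_3\le2(n-c_2)-2$, that is,
\[
c_1+\tfrac32c_2+\tfrac32c_3\le n-1 .
\]
Together with \eqref{eq:e-clusters} and Lemma~\ref{lem:star}, this yields
\[
3e(\cA)\le n-1+\tfrac32c_3\le n+\tfrac12 .
\]
Since $3e(\cA)$ is an integer, it is at most $n$, which is \eqref{eq:upper}. \qed

\section{Discussion}\label{sec:discussion}

\subsection{Our results}

Let $e(n)$ be the largest excess of an arrangement of $n$ pseudocircles. Theorems~\ref{thm:series} and~\ref{thm:upper} give
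\begin{equation}\label{eq:final}
\frac16\le\limsup_{n\to\infty}\frac{e(n)}n\le\frac13 .
\end{equation}
The same bounds hold for circles, with or without digons. By Theorem~\ref{thm:multiples}, the maximum number of triangles for pseudocircles is $2n(n-1)/3+\Theta(n)$ along the multiples of $128$.

Table~\ref{tab:values} compares the first members of the series with the two bounds. The arrangements $\cC_2$ and $\cC_3$ attain the maxima $8$ and $38$ computed in~\cite{fs21}.

\begin{table}[ht]
\centering
\caption{The series $\cC_t$, the bound without double edges and the general bound, both rounded down.}
\label{tab:values}
\begin{tabular}{lrrrrr}
\toprule
$n=2^t$ & 4 & 8 & 16 & 32 & 64\\
\midrule
bound \eqref{eq:naive} & 8 & 37 & 160 & 661 & 2688\\
$p_3(\cC_t)$ & 8 & 38 & 162 & 666 & 2698\\
bound \eqref{eq:upper} & 9 & 40 & 165 & 672 & 2709\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Upper bounds and future work}

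Two questions remain open.

The first is the value of the limit superior in \eqref{eq:final}. In $\cC_t$ the tips give $n/2$ fans, and flipping them produces $n$ digons, about half of the number that Theorem~\ref{thm:digons} allows. This accounts for the factor of two between our bounds. The doubling cannot collect the missing half, since each step destroys the tips of the previous one.

The second is whether $e(n)$ grows linearly for all large $n$. Our constructions give a positive linear excess only when $n$ is divisible by a sufficiently high power of two. The obstacle is parity. For odd $m$, the last two arcs of an odd panel cross, and the triangles in item (b) of the proof of Lemma~\ref{lem:doubling} become quadrilaterals. Lemma~\ref{lem:augment} changes the parity at a linear cost, which the tips repay only after several further doublings.

\end{document}
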